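\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\tH}{\widetilde{H}}

\title{A Fr\"oberg Theorem for Cut Complexes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$, we characterize the graphs whose cut complexes $\Delta_2,\dots,\Delta_k$ are all shellable: they are the chordal graphs avoiding one explicit induced subgraph on $m+2$ vertices for each $4\le m\le k$. The same condition characterizes vertex decomposability and the Cohen--Macaulay property. For a single value of $k$, we show that only finitely many minimal chordal graphs have a $k$-cut complex that is not Cohen--Macaulay, and we prove the analogue for shellability among strongly chordal graphs. We also prove the three conjectures of Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue on squared cycles.
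\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{$k$-cut complex} $\Delta_k(G)$ of a finite simple graph $G$ is generated by the complements of the $k$-sets of vertices that induce disconnected subgraphs. Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{Cut} studied these complexes in search of higher-degree versions of the following form of Fr\"oberg's theorem.

\begin{theorem}[Fr\"oberg \cite{Fr}, Eagon--Reiner {\cite[Proposition 8]{ER}}]\label{thm:Fr}
If $G$ is chordal, then $\Delta_2(G)$ is vertex decomposable. If $\Delta_2(G)$ is Cohen--Macaulay over some field, then $G$ is chordal.
\end{theorem}

They proved that $\Delta_3(G)$ is shellable for chordal $G$ \cite[Corollary 5.3]{Cut}, gave a chordal counterexample for each $k\ge4$, and raised the problem of describing the minimal nonshellable graphs \cite[Section 4.7]{Cut}. A theorem of Deshpande, Roy, Singh and Van Tuyl \cite[Theorem 3.12]{DRSV} on connected ideals, applied to the complement of $G$, strengthens the result for $k=3$ to vertex decomposability. For $k\ge4$, shellability has been established for particular chordal families, such as trees and threshold graphs \cite{Cut} and squared paths \cite{CutII}. The related \emph{total} cut complexes of chordal graphs are always vertex decomposable \cite{Total}.

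Our main theorem is an equivalence that holds for all graphs and all $k$. For $m\ge4$, let $H_m$ be the graph obtained from a path $v_1,\dots,v_m$ by adding two adjacent vertices $q$ and $z$, with $q$ joined to $v_1,\dots,v_{m-1}$ and $z$ joined to $v_2,\dots,v_m$. The graph $H_4$ is the six-vertex example $G_4$ of \cite{Cut}.

\begin{theorem}\label{thm:main}
Let $G$ be any graph and let $k\ge2$. The following are equivalent.
\begin{enumerate}
\item $\Delta_2(G),\dots,\Delta_k(G)$ are vertex decomposable.
\item $\Delta_2(G),\dots,\Delta_k(G)$ are shellable.
\item $\Delta_2(G),\dots,\Delta_k(G)$ are Cohen--Macaulay over some field.
\item $G$ is chordal and has no induced subgraph $H_m$ with $4\le m\le k$.
\end{enumerate}
\end{theorem}

For $k\le3$, condition (4) is just chordality, and we recover the results above. The first new case and the limiting case read as follows.

\begin{cor}\label{cor:main}
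A chordal graph has a shellable $4$-cut complex if and only if it has no induced $H_4$. All the cut complexes of a graph are shellable if and only if it has no induced $C_m$ and no induced $H_m$ with $m\ge4$.
\end{cor}

Each $H_m$ contains a $K_4$, an induced $P_4$, and an induced $K_4$ minus an edge. So if a chordal graph avoids any one of these three graphs, all its cut complexes are vertex decomposable. This covers trees, threshold graphs, squared paths, $2$-trees and block graphs.

One may also ask about a single complex $\Delta_k(G)$. Every pure complex is a cut complex of a chordal graph for some $k$ \cite[Theorem 4.1]{Cut}. Hence the answer depends on the field in general, and Cohen--Macaulayness does not imply shellability. Nevertheless, for each fixed $k$ the Cohen--Macaulay property is described by finitely many forbidden induced subgraphs.

\begin{theorem}\label{thm:single}
Fix $k\ge4$ and a field $\mathbb K$.
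\begin{enumerate}
\item For chordal $G$, the complex $\Delta_k(G)$ is Cohen--Macaulay over $\mathbb K$ if and only if the same holds for every induced subgraph of $G$ with fewer than $4k^3$ vertices. Subgraphs with $2k-2$ vertices must be among those tested.
\item Suppose that $G$ is strongly chordal (for instance, an interval graph), or that $G$ is chordal and $k\le5$. If $\Delta_k(G)$ is Cohen--Macaulay over $\mathbb K$, then it is vertex decomposable. Hence in these cases (1) also holds for shellability and for vertex decomposability.
\end{enumerate}
\end{theorem}

Finally, let $W_n$ be the squared cycle: its vertex set is $\mathbb Z/n$, and $i$ is adjacent to $i\pm1$ and $i\pm2$. For $k\ge3$, the complex $\Delta_k(W_n)$ is void when $n\le k+3$ and homotopy equivalent to $\bbS^1$ when $n=k+4$ \cite[Section 7.4]{Cut}. The remaining values of $n$ are the subject of three conjectures stated there. Chauhan, Shukla and Vinayak \cite{CSV} proved the shellability conjecture for $k=3$, and Chauhan and Shukla \cite{CS} treated $\Delta_3$ for higher powers of cycles. We prove all three conjectures for every $k$.

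\begin{theorem}\label{thm:cycle}
Let $k\ge3$ and $d=n-k$.
\begin{enumerate}
\item If $n\ge k+6$, then $\Delta_k(W_n)$ is shellable, and is homotopy equivalent to a wedge of
\[
\beta(n,k)=\binom{n-1}{k-1}-\frac nk\binom kd-n\sum_{i=1}^{d-2}\binom{k-1}{i}+\frac n{k+1}\binom{k+1}{d-1}
\]
spheres of dimension $d-1$. In particular, $\beta(n,3)=\binom{n-4}2-9$.
\item If $n=k+5$, then $\Delta_k(W_n)$ is homotopy equivalent to the wedge of $\bbS^3$ with $(k-3)(k-2)(k+5)/6$ copies of $\bbS^4$. It is therefore not shellable.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:def} and~\ref{sec:top} contain definitions and topological tools. Theorems~\ref{thm:main}, \ref{thm:single} and~\ref{thm:cycle} are proved in Sections~\ref{sec:main}, \ref{sec:single} and~\ref{sec:cycle}, respectively. Section~\ref{sec:end} says what remains open.

\section{Definitions}\label{sec:def}

We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. A set of vertices is called connected, or $2$-connected, if the subgraph it induces is. Open and closed neighborhoods are denoted by $N(v)$ and $N[v]$. A vertex is \emph{simplicial} if its neighborhood is a clique. Deleting a simplicial vertex that has a neighbor does not change the number of components.

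We use two standard facts about chordal graphs \cite{BP}. First, a chordal graph that is not complete has two nonadjacent simplicial vertices. Hence a chordal graph has a simplicial vertex outside any clique that is not the whole vertex set. Second, a chordal graph has a \emph{clique tree}: a tree $\cT$ whose nodes are the maximal cliques, such that the nodes containing any given vertex $v$ form a subtree $\cT_v$.

\begin{df}[Farber \cite{Farber}]
A graph is \emph{strongly chordal} if its vertices can be ordered $w_1,\dots,w_n$ so that, whenever $a<b$ and $c<e$, the conditions $w_c,w_e\in N[w_a]$ and $w_c\in N[w_b]$ imply $w_e\in N[w_b]$.
\end{df}

Strongly chordal graphs are chordal, and their induced subgraphs are strongly chordal.

A pure complex is \emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link and deletion are vertex decomposable, the deletion being pure of the same dimension as the complex. Vertex decomposable complexes are shellable, and shellable complexes are Cohen--Macaulay over every field \cite[Section 11]{Bj}. We regard the void complex as having all three properties.

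\begin{df}
Let $\D$ be a family of $j$-subsets of a set $W$. Let $\Delta(\D)$ be the complex with facets $W\setminus U$ for $U\in\D$. Let $\Sigma(\D)$ be its Alexander dual, which consists of the subsets of $W$ containing no member of $\D$. For $u\in W$, define two families on $W-u$ by
\[
\D-u=\{U\in\D:u\notin U\},\qquad \D/u=\{U-u:u\in U\in\D\}.
\]
We call $u$ \emph{shedding} if every member of $\D-u$ contains a member of $\D/u$.
\end{df}

The link of $u$ in $\Delta(\D)$ is $\Delta(\D-u)$, and if $u$ is shedding, the deletion of $u$ is $\Delta(\D/u)$. This gives the following.

\begin{lemma}\label{lem:vd}
If $u$ is shedding and both $\Delta(\D-u)$ and $\Delta(\D/u)$ are vertex decomposable, then so is $\Delta(\D)$.
\end{lemma}

In particular, by induction on $|\D|$, the complex $\Delta(\D)$ is always vertex decomposable when $j=1$.

\section{Background from topology}\label{sec:top}

Homology is reduced, with coefficients in a fixed field. We write $L[Y]$ for the subcomplex of $L$ induced on $Y$. The link of a nonface is void, and the void complex has no homology. The Eagon--Reiner theorem \cite{ER} and Hochster's formula \cite[Chapter 8]{HH} give the following criterion.

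\begin{theorem}\label{thm:ER}
Let $\D$ be a family of $j$-subsets of $W$, with $j\ge1$. Then $\Delta(\D)$ is Cohen--Macaulay if and only if $\tH_i(\Sigma(\D)[Y])=0$ for all $Y\subseteq W$ and all $i\ge j-1$.
\end{theorem}

Thus the property passes from $\D$ to $\D-u$, and from $\Delta_k(G)$ to the $k$-cut complexes of the induced subgraphs of $G$. For $v\notin Y$ we have the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\to\tH_{i+1}(L[Y+v])\to\tH_i((\lk_Lv)[Y])\to\tH_i(L[Y])\to\tH_i(L[Y+v])\to\cdots.
\end{equation}
For $x\ne v$, say that $x$ \emph{dominates} $v$ in $L$ if $\tau-v+x\in L$ whenever $v\in\tau\in L$ and $x\notin\tau$. Domination persists in the link of any face avoiding $v$ and $x$. Part (1) of the next lemma is a standard splitting argument; compare \cite{Ad}.

\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item If $v\notin Y$ and some $x\in Y$ dominates $v$, then $\tH_{i+1}(L[Y+v])$ surjects onto $\tH_i((\lk_Lv)[Y])$.
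\item Let $X\cap Y=\emptyset$. Suppose that $\tH_i(L[Y\cup X'])=0$ for all $i\ge h$ and all nonempty $X'\subseteq X$. Then $\tH_i(L[Y])\cong\tH_i((\lk_LX)[Y])$ for all $i\ge h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the complex $(\lk_Lv)[Y]$ lies in the star of $x$ in $L[Y]$, so the middle map of \eqref{eq:MV} is zero. For (2), choose $v\in X$. By \eqref{eq:MV}, we have $\tH_i((\lk_Lv)[Y\cup X'])\cong\tH_i(L[Y\cup X'])$ for all $i\ge h$ and $X'\subseteq X-v$. Now apply induction to $\lk_Lv$ and $X-v$.
\end{proof}

\section{A Fr\"oberg theorem for all $k$}\label{sec:main}

\subsection{Rooted triples}
To argue by induction, we allow some simplicial vertices to be prescribed in advance. A similar device is used for connected sets in \cite{DRS}.

\begin{df}
A \emph{rooted triple} $(G,T,j)$ consists of a chordal graph $G$, an independent set $T$ of simplicial vertices of $G$, and an integer $j\ge1$. Its \emph{weight} is $|T|+j$. We put $W=V(G)\setminus T$ and
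\[
\D=\D(G,T,j)=\{U\subseteq W:|U|=j,\ T\cup U\text{ is disconnected}\}.
\]
If $T\neq\emptyset$, we fix a vertex $t_0\in T$ whose degree is smallest among the vertices of $T$. A \emph{candidate} is a simplicial vertex of $G[W]$ that is not adjacent to $t_0$; the last condition is dropped if $T=\emptyset$.
\end{df}

Thus $\Delta_k(G)=\Delta(\D(G,\emptyset,k))$.

\begin{lemma}\label{lem:triple}
Let $(G,T,j)$ be a rooted triple with $j\ge2$ and $\D\ne\emptyset$. Then a candidate exists. For any candidate $u$, both $\D-u$ and $\D/u$ are families of rooted triples on induced subgraphs of $G$, of weight at most $|T|+j$.
\end{lemma}

\begin{proof}
If $T=\emptyset$, any simplicial vertex is a candidate. Otherwise, suppose that $N(t_0)=W$. Then $W$ is a clique and every vertex of $T$ is adjacent to all of it, so $\D=\emptyset$. Hence the clique $N(t_0)$ is a proper subset of $W$, and $G[W]$ has a simplicial vertex outside it.

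Clearly $\D-u=\D(G-u,T,j)$. Deleting the vertices of $T\cap N(u)$ does not affect the connectedness of any set containing $u$. Therefore
\[
\D/u=\D\bigl(G-(T\cap N(u)),\ (T\setminus N(u))+u,\ j-1\bigr),
\]
and the triple on the right is rooted.
\end{proof}

\subsection{Finding the forbidden subgraphs}

\begin{lemma}\label{lem:ear}
Let $X$ and $C$ be disjoint connected sets in a chordal graph. If at least two vertices of $X$ have neighbors in $C$, then some vertex of $C$ has two neighbors in $X$.
\end{lemma}

\begin{proof}
There is a cycle made of a path in $C$ and a path in $X$ with at least two vertices. Take a shortest one. A chord inside either path would shorten it. A chord between the two paths would split it into two shorter cycles, at least one of which is of the same kind. So the cycle is a triangle.
\end{proof}

\begin{prop}\label{prop:shed}
Let $(G,T,j)$ be a rooted triple with $j\ge2$. If a candidate $u$ is not shedding, then $G$ has an induced $H_m$ with $4\le m\le|T|+j$.
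\end{prop}

\begin{proof}
There is a set $U\in\D-u$ such that $T\cup(U-y+u)$ is connected for every $y\in U$. Deleting simplicial vertices, we see that $U-y+u$ and $U-y$ are connected for every $y\in U$. Since $j\ge2$, it follows that $u$ has at least two neighbors in $U$, that $U+u$ is connected, and hence that $U$ is connected.

As $T\cup U$ is disconnected, some $t\in T$ has no neighbor in $U$. It must be adjacent to $u$, so $t\neq t_0$ and $|T|\ge2$. The vertex $t_0$ has a neighbor in $U-y$ for every $y$, so it has at least two neighbors in $U$. These are not neighbors of $t$, and $\deg t\ge\deg t_0$. Hence there is a vertex $q\in N(t)\setminus N(t_0)$ other than $u$. We have $q\notin U$. Since $t$ is simplicial, $q$ is adjacent to $u$. Since $u$ is simplicial in $G[W]$, the vertex $q$ is also adjacent to every neighbor of $u$ in $U$.

The set $F=U+u+t_0$ is $2$-connected. Let $B$ be a maximal $2$-connected subset of $F\cap N(q)$ containing the clique $(N(u)\cap U)+u$. Then $t_0\notin B$. Apply Lemma~\ref{lem:ear} to $B$ and a component of $F\setminus B$. We obtain $b\in F\setminus B$ such that $Z=N(b)\cap B$ has at least two elements. By maximality, $b$ is not adjacent to $q$. Thus $Z$ is a clique, since $G$ has no induced $4$-cycle. Moreover $b$ is adjacent to neither $u$ nor $t$. In particular $Z\subseteq U$, so $t$ has no neighbor in $Z$.

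Apply Lemma~\ref{lem:ear} again, to $Z$ and the component of $B\setminus Z$ containing $u$. It shows that $(B\setminus Z)+t$ contains a path from $t$ to a vertex with at least two neighbors in $Z$. Let $t=c_0,c_1,\dots,c_\ell$ be a shortest such path. It is induced, all its vertices are adjacent to $q$, and none is adjacent to $b$. Each $c_h$ with $h<\ell$ has at most one neighbor in $Z$.

Let $c_i$ be the first vertex of the path with a neighbor $z\in Z$, so that $i\ge1$. We claim that $z$ is adjacent to all of $c_i,\dots,c_\ell$. Suppose that $z$ is adjacent to $c_h$ with $h<\ell$, and let $c_{h'}$ be the next vertex with a neighbor in $Z$. If $c_{h'}$ were adjacent to some $z'\in Z$ but not to $z$, then $z,c_h,\dots,c_{h'},z'$ would be an induced cycle of length at least four. So $c_{h'}$ is adjacent to $z$, and chordality forces $h'=h+1$. This proves the claim.

Choose a neighbor $s\in Z-z$ of $c_\ell$. It has no other neighbor on the path. Hence
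\[
c_{i-1},c_i,\dots,c_\ell,s,b
\]
is an induced path on $m\ge4$ vertices. The vertex $q$ is adjacent to all of them except $b$, the vertex $z$ is adjacent to all of them except $c_{i-1}$, and $q$ is adjacent to $z$. This is an induced $H_m$. It lies in $U\cup\{u,q,t,t_0\}$, so $m\le j+2\le j+|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are general.

Assume (3). Then $G$ is chordal by Theorem~\ref{thm:Fr}. The only pairs of vertices whose removal disconnects $H_m$ are $\{q,v_2\}$ and $\{z,v_{m-1}\}$. So $\Delta_m(H_m)$ consists of two disjoint edges and is not Cohen--Macaulay. As the Cohen--Macaulay property passes to induced subgraphs, (4) follows.

Assume (4). We show by induction on $|W|$ that $\Delta(\D)$ is vertex decomposable for every rooted triple of weight at most $k$ on an induced subgraph of $G$. This is clear if $j=1$ or $\D=\emptyset$. Otherwise there is a candidate by Lemma~\ref{lem:triple}, and it is shedding by Proposition~\ref{prop:shed}. Lemmas~\ref{lem:triple} and~\ref{lem:vd} complete the induction. Taking $T=\emptyset$ gives (1).
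\end{proof}

Corollary~\ref{cor:main} follows at once. No $H_m$ can be dropped from the list. Indeed, each $H_\ell$ is $2$-connected, has no vertex adjacent to all the others, and has exactly two separating pairs. An induced subgraph of $H_m$ with the first two properties contains $q,z,v_1,v_2,v_{m-1},v_m$. If it is proper, then $\{q,z\}$ is a third separating pair.

\section{Some theorems for a single value of $k$}\label{sec:single}

\begin{lemma}\label{lem:nbhd}
In a rooted triple, let $u,x\in W$ be distinct vertices with $N[u]\subseteq N[x]$. Then $x$ dominates $u$ in $\Sigma(\D)$.
\end{lemma}

\begin{proof}
Let $S$ be a disconnected set with $x\in S$ and $u\notin S$. All neighbors of $u$ in $S$ lie in the component of $x$, so $S-x+u$ is disconnected too. Hence if $\tau-u+x$ contains a member of $\D$, where $u\in\tau$ and $x\notin\tau$, then so does $\tau$.
\end{proof}

\subsection{Minimal obstructions are small}
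For $k\ge4$, let $B_k$ consist of a clique on $2k-4$ vertices and two nonadjacent vertices joined to complementary halves of the clique. This is an interval graph with $2k-2$ vertices. It has exactly two disconnected $k$-sets, and $\Delta_k(B_k)$ consists of two disjoint simplices of dimension $k-3\geq1$. So $\Delta_k(B_k)$ is not Cohen--Macaulay, whereas the $k$-cut complex of every proper induced subgraph is void or a simplex.

\begin{proof}[Proof of Theorem~\ref{thm:single}(1)]
The graph $B_k$ accounts for the last sentence of the statement. Let $G$ be a chordal graph with vertex set $V$ such that $\Delta_k(G)$ is not Cohen--Macaulay, and suppose that $G$ is minimal with this property. We must show that $|V|<4k^3$. We may assume that $G\not\cong B_k$, so that $G$ has no induced $B_k$.

Put $\Sigma=\Sigma(\D(G,\emptyset,k))$. By Theorem~\ref{thm:ER}, $\Sigma$ has homology in some degree at least $k-1$, but no $\Sigma[Y]$ with $Y\subsetneq V$ does. So $\Sigma$ is not a cone, and therefore every vertex of $G$ has a nonneighbor. Also every vertex lies in a face of size $k$, so $G$ has no isolated vertex.

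For each inclusion-maximal closed neighborhood of $G$, choose one vertex having that neighborhood, and let $M$ be the set of chosen vertices. For each $u\notin M$, choose $x(u)\in M$ with $N[u]\subseteq N[x(u)]$. Let $\sigma\subseteq V\setminus M$, and put $P=x(\sigma)$ and $L=\lk_\Sigma\sigma$. We claim:
\begin{equation}\label{eq:crit}
\text{for $P\subseteq Y\subseteq V\setminus\sigma$, the complex $L[Y]$ has homology in a degree $\ge k-1-|\sigma|$ iff $Y=V\setminus\sigma$.}
\end{equation}
To see this, keep $P$ fixed and take links of the vertices of $\sigma$ one at a time. At each step the vanishing is preserved by Lemmas~\ref{lem:nbhd} and~\ref{lem:dom}(1). The nonvanishing is preserved by \eqref{eq:MV}, because deleting that vertex leaves no homology in the relevant degrees.

\smallskip
\noindent\textbf{Case 1: $|V\setminus M|\ge k$.} Take $|\sigma|=k$, so that \eqref{eq:crit} concerns all degrees. By \eqref{eq:MV}, this statement is then inherited by the link of any further vertex outside $P$. Continuing, we find that the link of $V\setminus P$ is not void, that is, $V\setminus P\in\Sigma$.

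Thus each vertex of $V\setminus P$ has at most $k-2$ nonneighbors in $V\setminus P$, and so at most $2k-2$ in $V$. The same bound holds for each $x(u)\in P$, since $N[x(u)]\supseteq N[u]$. Let $w$ be a simplicial vertex. Every vertex of the clique $N[w]$ has a nonneighbor among the at most $2k-2$ vertices outside $N[w]$. Hence $|V|\le(2k-2)+(2k-2)^2<4k^3$.

\smallskip
\noindent\textbf{Case 2: $|V\setminus M|\le k-1$.} Take $\sigma=V\setminus M$. By \eqref{eq:crit}, $\sigma$ lies in a face $C\in\Sigma$ of size $k$, and $C$ is connected.

Let $\cT$ be a clique tree of $G$. It has at least two nodes. Each leaf contains a vertex $w$ lying in no other maximal clique. We may take $w\in\sigma$: if $w\in M$, then any neighbor of $w$ has the same closed neighborhood, and so lies in $\sigma$. Therefore $\cT$ has at most $k-1$ leaves, and at most $k-3$ nodes of degree three or more. The union of the subtrees $\cT_c$, $c\in C$, is connected and contains all the leaves, so it contains every edge of $\cT$.

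Root $\cT$ at a leaf. Mark the nodes of degree at least three and the top node of each $\cT_c$, $c\in C$. This marks at most $2k-3$ nodes, including all leaves.

We claim that every $\cT_v$ contains a marked node. If not, $\cT_v$ is a path of unmarked nodes of degree two. Choose $c\in C$ such that $\cT_c$ contains the edge just below $\cT_v$. The top of $\cT_c$ is marked, so $\cT_v\subsetneq\cT_c$. Hence $N[v]\subsetneq N[c]$ and $v\in\sigma\subseteq C$. But then the top of $\cT_v$ is marked, a contradiction. Thus $V$ is covered by at most $2k-3$ maximal cliques.

It now suffices to show that $K=M\cap Q$ has fewer than $2k^2$ elements for each maximal clique $Q$, since then $|V|\le k-1+2k^2(2k-3)<4k^3$. For a node $R$, put $A_R=K\cap R$. If $R\ne Q$, then $R$ contains a vertex $a_R$ that is not in the next node towards $Q$, and $N(a_R)\cap K=A_R$. Suppose that $A_R\setminus A_{R'}$ and $A_{R'}\setminus A_R$ both have at least $k-2$ elements. Then $R,R'\neq Q$, the vertices $a_R$ and $a_{R'}$ are nonadjacent by chordality, and $G$ has an induced $B_k$. As this was excluded,
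\begin{equation}\label{eq:near}
|A_R|\le|A_{R'}|\quad\Longrightarrow\quad|A_R\setminus A_{R'}|\le k-3.
\end{equation}

Call $R$ \emph{large} if $|A_R|\ge|K|/2$, and \emph{small} otherwise. The sets $A_R$ decrease along each of the at most $k-1$ paths from $Q$ to a leaf. So the intersection of the $A_R$ over the large nodes is already the intersection of at most $k-1$ of them. Comparing each of these with the smallest by \eqref{eq:near}, we see that the intersection has at least $|K|/2-(k-2)(k-3)$ elements. Likewise, the union of the $A_R$ over the small nodes has at most $|K|/2+(k-2)(k-3)$ elements.

If $|K|\ge2k^2$, we can therefore find distinct $u,v\in K$ such that $u$ lies in no small node and $v$ lies in every large node. Then $N[u]\subseteq N[v]$, which contradicts the choice of $M$.
\end{proof}

\subsection{From Cohen--Macaulay to vertex decomposable}
Call a candidate $u$ \emph{nested} if the sets $N(t)$, $t\in T\cap N(u)$, form a chain under inclusion, possibly the empty chain.

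\begin{prop}\label{prop:nested}
Let $(G,T,j)$ be a rooted triple with $j\ge2$ such that $\Delta(\D)$ is Cohen--Macaulay. If $u$ is a nested candidate, then $u$ is shedding and $\Delta(\D/u)$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Put $\Sigma=\Sigma(\D)$ and $L=\lk_\Sigma u$. It is enough to show that
\begin{equation}\label{eq:goal}
\tH_i(L[Y])=0\qquad\text{for all $Y\subseteq W-u$ and $i\ge j-2$.}
\end{equation}
Indeed, if some $U\in\D-u$ contained no member of $\D/u$, then $L[U]$ would be the boundary of a $(j-1)$-simplex, contrary to \eqref{eq:goal}. So $u$ is shedding. It follows that $L=\Sigma(\D/u)$, and Theorem~\ref{thm:ER} applies.

If $u$ has no neighbor in $T$, let $X=N(u)$. Otherwise let $X=N(t)-u$, where $t\in T\cap N(u)$ has the smallest neighborhood. In both cases $N[u]\subseteq N[x]$ for all $x\in X$. By Lemmas~\ref{lem:nbhd} and~\ref{lem:dom}(1) and Theorem~\ref{thm:ER}, statement \eqref{eq:goal} holds whenever $Y$ meets $X$. So assume that $Y\cap X=\emptyset$.

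In the first case, $u$ has no neighbor in $T\cup Y$. Hence $L[Y]$ has no face with $j-1$ vertices, and \eqref{eq:goal} holds.

In the second case, Lemma~\ref{lem:dom}(2) allows us to replace $L[Y]$ by $L'=(\lk_\Sigma N(t))[Y]$. Put $A=N(t_0)\setminus N(t)$ and $a=|N(t)\setminus N(t_0)|$. Then $a\ge|A|$ by the choice of $t_0$, and $a\ge1$ because $u\notin N(t_0)$. A face of $\Sigma$ has at most $j-1$ vertices outside $N(t_0)$, so every $\tau\in L'$ satisfies
\[
|\tau\setminus A|\le j-1-a.
\]
Thus $|\tau|\le j-1$, with equality only if $|A|=a$ and $A\subseteq\tau$. So $L'$ has dimension at most $j-2$, and all its faces of dimension $j-2$ share a vertex. It therefore has no nonzero cycle in any degree $i\geq j-2$.
\end{proof}

The next lemma is a variant of the nest point theorem of Brouwer and Kolen \cite{BK}. We include a proof.

\begin{lemma}\label{lem:nest}
A rooted triple with $G$ strongly chordal, $j\geq2$ and $\D\ne\emptyset$ has a nested candidate.
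\end{lemma}

\begin{proof}
For $Y\subseteq W$, let $\mathcal E_Y=\{N[v]\cap Y:v\in V(G)\}$. Call $u\in Y$ a \emph{nest point} of $Y$ if the members of $\mathcal E_Y$ containing $u$ form a chain. The first vertex of $Y$ in Farber's ordering is a nest point.

We show by induction on $|Y|$ that for each $E\in\mathcal E_Y$ with $E\ne Y$ there is a nest point outside $E$. We may take $E$ maximal among the members other than $Y$. Let $v$ be a nest point of $Y$. If $v\notin E$, we are done. Otherwise, by induction, $Y-v$ has a nest point $u\notin E$. A member of $\mathcal E_Y$ containing both $u$ and $v$ is comparable with $E$, so it equals $Y$. The other members containing $u$ avoid $v$, so they form a chain. Hence $u$ is a nest point of $Y$.

A nest point $u$ of $W$ is simplicial in $G[W]$, because $N[x]\cap W$ and $N[x']\cap W$ are comparable for any two neighbors $x,x'\in W$ of $u$. The sets $N(t)=N[t]\cap W$, $t\in T\cap N(u)$, form a chain. If $T\ne\emptyset$, we choose $u$ outside $E=N(t_0)$, which differs from $W$ by Lemma~\ref{lem:triple}.
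\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(2)]
Consider rooted triples of weight at most $k$ on induced subgraphs of $G$. We show by induction on $|W|$ that if $\Delta(\D)$ is Cohen--Macaulay, then it is vertex decomposable. This is clear if $j=1$ or $\D=\emptyset$. If $j=2$, then $\Delta(\D)$ is the $2$-cut complex of the graph on $W$ with nonedges $\D$, and Theorem~\ref{thm:Fr} applies.

Let $j\ge3$. If $G$ is strongly chordal, Lemma~\ref{lem:nest} provides a nested candidate. If $k\le5$, then $|T|\le2$, so every candidate has at most one neighbor in $T$ and is nested. Proposition~\ref{prop:nested} and Lemmas~\ref{lem:triple} and~\ref{lem:vd} complete the induction.
\end{proof}

\section{Squared cycle graphs}\label{sec:cycle}

Throughout this section, $k\ge3$, $d=n-k\ge5$ and $\Delta=\Delta_k(W_n)$.

\subsection{The faces}
A \emph{run} of a proper subset of $\mathbb Z/n$ is a maximal set of consecutive elements in it. A run is \emph{long} if it has at least two elements, and is a \emph{singleton} otherwise. A \emph{ridge} is a face with $d-1$ vertices.

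\begin{lemma}\label{lem:faces}
A $d$-set is a facet of $\Delta$ if and only if it has at least two long runs. A $(d-1)$-set is a face if and only if it has at least two runs, one of which is long. Every $(d-2)$-set is a face. Consequently, $(-1)^{d-1}\widetilde\chi(\Delta)=\beta(n,k)$.
\end{lemma}

\begin{proof}
An edge of $W_n$ jumps over at most one vertex, which gives the first statement.

The condition on $(d-1)$-sets is clearly necessary. For sufficiency, note that the complement has $k+1\ge4$ vertices. If the set has two long runs, add a vertex that does not merge them. If it has only one, add a vertex next to a singleton but not next to the long run.

Now take a $(d-2)$-set. If it is a single run, add a vertex not adjoining it. If it has several runs and a gap of size at least two, extend a run into that gap. Otherwise it has $k+2$ runs, and we add any vertex. In each case we obtain a ridge.

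Recording the sizes of the gaps between successive vertices of the complement, we find that the numbers of nonfaces of sizes $d$ and $d-1$ are, respectively,
\[
c=\frac nk\left(\binom kd+k\sum_{i=0}^{d-2}\binom{k-1}i\right)\qquad\text{and}\qquad b=n+\frac n{k+1}\binom{k+1}{d-1}.
\]
Comparison with the $(d-1)$-skeleton of a simplex gives $(-1)^{d-1}\widetilde\chi(\Delta)=\binom{n-1}{k-1}-c+b=\beta(n,k)$.
\end{proof}

An expression of the same shape gives the Betti numbers of circular and M\"obius ladders \cite{ABDG}.

\subsection{Shelling the complement of a star}
Let $\Gamma=\st_\Delta(0)$ and $N=n-1$. We add the facets contained in $[1,N]$ to $\Gamma$ one at a time. A face is \emph{present} if it belongs to the complex built so far, and \emph{missing} otherwise. Adding a facet $F$ is a \emph{shelling step} if the missing faces of $F$ have a unique minimal element. We use two kinds of steps.
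\begin{enumerate}
\item[(S1)] At most one ridge of $F$ is missing.
\item[(S2)] A $(d-2)$-subset $\sigma$ of $F$ is missing, and $F-x$ is present for all $x\in\sigma$.
\end{enumerate}
Suppose that all ridges of $F$ other than $\rho$ are present. To \emph{acquire $\rho$ from $F$} means to add $F$ if $\rho$ is missing, and to do nothing otherwise.

A run of a subset of $[1,N]$ is \emph{outer} if it contains $1$ or $N$, and \emph{inner} otherwise. The union of the outer runs is the \emph{outer part}. By Lemma~\ref{lem:faces}:
\begin{enumerate}
\item[($*$)] A $(d-1)$-subset of $[1,N]$ lies in $\Gamma$ if it has a long inner run and another run that is long or outer.
\end{enumerate}
We also use the following observation.
\begin{enumerate}
\item[($**$)] If an outer part $O$ has at least three elements, then it has a long run, and for each $x\in O$ the set $O-x$ has a run that is long or outer.
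\end{enumerate}

\begin{prop}\label{prop:rel}
If $d\ge6$, then $\Delta$ can be obtained from $\Gamma$ by shelling steps.
\end{prop}

\begin{proof}
It suffices to make all ridges present, since the remaining facets can then be added by (S1).

\smallskip
\noindent\textbf{Step 1.} Consider in turn the sets $\sigma=[1,r]\cup[N-s+1,N]$ with $r,s\ge0$ and $r+s=d-2$. Such a set is not in $\Gamma$, because $\sigma+0$ is a single run. Add the facets
\[
\sigma\cup\{i,i+1\},\qquad i=r+2,\dots,N-s-2,
\]
in this order. The range is nonempty because $k\ge3$. These facets have outer part $\sigma$, so they contain no other set of the form under consideration. For $x\in\sigma$, deleting $x$ from one of them gives a ridge in $\Gamma$, by ($*$) and ($**$). Thus the first addition is of type (S2) and the others are of type (S1). Now every set consisting of $\sigma$ and one inner singleton is present.

\smallskip
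\noindent\textbf{Step 2.} Let $\rho$ be a ridge whose outer part has at least three elements and whose inner runs are singletons, at least two in number. Let $i<i'$ be the first two of these singletons. We acquire $\rho$ from $F=\rho+(i+1)$, by induction on $i'-i$. If $i'=i+2$, all other ridges of $F$ lie in $\Gamma$, by ($*$) and ($**$). If $i'>i+2$, the same holds except for $F-i$, which is present by induction. Combining Steps 1 and 2 with ($*$), we obtain:
\begin{enumerate}
\item[($\dagger$)] A $(d-1)$-subset of $[1,N]$ is present if it has an inner run and its outer part has at least three elements.
\end{enumerate}

\noindent\textbf{Step 3.} Call $\sigma$ \emph{scattered} if it consists of $d-2$ inner singletons. Then $\sigma\notin\Gamma$, because $\sigma+0$ has no long run. Nor does $\sigma$ lie in a facet added so far. Indeed, to obtain a scattered set from such a facet we would have to delete one vertex of its long inner run and, by ($**$), two vertices of its outer part.

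For scattered $\sigma$ with minimum $a$ and maximum $b$, put $F_\sigma=\sigma\cup\{a-1,b+1\}$. Add these facets in order of decreasing $b-a$. Any other scattered subset of $F_\sigma$ has a larger value of $b-a$, so $\sigma$ is still missing when its turn comes. We check the rest of (S2).

If $a>2$, then $F_\sigma-a$ lies in the earlier facet $F_{\sigma-a+(a-1)}$. If $a=2$, then $F_\sigma-a$ is present by ($*$) when $b<N-1$, and by ($\dagger$) when $b=N-1$. The ridge $F_\sigma-b$ is handled symmetrically. For any other $x\in\sigma$, the ridge $F_\sigma-x$ is present by ($*$) unless $(a,b)=(2,N-1)$. In that case it has an outer part of size four and $d-5\ge1$ inner singletons, so it is present by ($\dagger$).

\smallskip
\noindent\textbf{Step 4.} Let $\rho$ be a ridge with no outer run and exactly one long run. Its first or its last run is a singleton, and by symmetry we may suppose that its first run is $\{a\}$. We acquire $\rho$ from $F=\rho+(a-1)$, by induction on $a$. The ridge $F-a$ is present by ($*$) if $a=2$, and by induction otherwise. For $x\in\rho-a$, either $F-x$ has two long runs and ($*$) applies, or $F-x\subseteq F_\sigma$ for the scattered set $\sigma=\rho-x$.

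Every ridge in $[1,N]$ with an inner run is now present. If it has a long inner run, this follows from ($*$) and Step 4. Otherwise it has a long outer run. Then either ($\dagger$) applies, or the outer part is $\{1,2\}$ or $\{N-1,N\}$ and the ridge lies in some $F_\sigma$.

\smallskip
\noindent\textbf{Step 5.} The remaining ridges are
\[
E_r=[1,r]\cup[N-d+r+2,N],\qquad 1\le r\le d-2.
\]
Since $d\ge6$ and $k\ge3$, the set $E_3\cup\{5\}$ is a facet in which $\{5\}$ is an inner singleton. All its ridges other than $E_3$ have an inner run, so we acquire $E_3$ from it. For $2\le r\le d-2$, the set $E_{r-1}\cup E_r$ is a facet, and all its ridges other than $E_{r-1}$ and $E_r$ have an inner run. Starting from $E_3$, we therefore acquire all the $E_r$ in succession.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}(1)]
By Proposition~\ref{prop:rel} and Lemma~\ref{lem:faces}, we need only shell $\Gamma$. By rotational symmetry we may shell $\st_\Delta(1)$ instead.

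The link of $\{0,1\}$ is the $k$-cut complex of the squared path $W_n-\{0,1\}$. It is shellable by \cite{CutII}, or by Theorem~\ref{thm:main}. Hence $\st_\Delta(\{0,1\})$ is shellable. Continue with the facets containing $1$ but not $0$, in the order of Proposition~\ref{prop:rel}. Let $F$ be such a facet, and let $R$ be its minimal missing face in that proposition. A set $\tau\subseteq F$ lies in an earlier facet containing $1$ if and only if $R\not\subseteq\tau\cup\{1\}$. So $R\setminus\{1\}$ is the unique minimal missing face in the restricted order, which is therefore a shelling of $\st_\Delta(1)$.
\end{proof}

\subsection{The case $n=k+5$}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}(2)]
Here $d=5$. The hypothesis $d\ge6$ was used in Proposition~\ref{prop:rel} only twice: at the end of Step 3, where the ridge in question is now $E_2=\{1,2,N-1,N\}$, and to start Step 5.

Perform Steps 1 and 2. Every facet added has a missing ridge, so its addition does not change the homotopy type, and the result is contractible. The set $E_2$ is still missing, since $E_2\cup\{0\}$ is a single run and the facets added so far have outer parts of size three. Its boundary is present: $\{1,2,N\}$ and $\{1,N-1,N\}$ come from Step 1, and the other two triangles lie in $\Gamma$ by Lemma~\ref{lem:faces}. Attaching $E_2$ thus gives a complex homotopy equivalent to $\bbS^3$.

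Steps 3, 4 and 5 now go through, with Step 5 starting from $E_2$, and they preserve the homotopy type. The remaining facets are attached along their whole boundaries. Hence $\Delta$ is homotopy equivalent to $\bbS^3$ with $4$-cells attached.

We show below that $H^3(\Delta;\mathbb Q)\ne0$. It follows that all attaching maps have degree zero, so $\Delta$ is a wedge of $\bbS^3$ and $\beta(k+5,k)+1$ copies of $\bbS^4$. Expanding the binomial coefficients gives
\[
\beta(k+5,k)+1=\frac{k+5}{120}\Bigl((k^4+5k^3+10k^2+24)-(k^4+5k^3-10k^2+100k-96)\Bigr)=\frac{(k+5)(k-2)(k-3)}6.
\]

Orient each ridge by listing its vertices in cyclic order, starting at the beginning of a long run. When there are two long runs, the two choices agree. Using increasing integer representatives in $[a,a+n)$, define a rotation-invariant cochain on the three kinds of ridges by
\[
\varphi[a,a+1,b,c]=1,\qquad\varphi[a,a+1,a+2,b]=a-b,\qquad\varphi[a,a+1,b,b+1]=0,
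\]
where $b$ and $c$ are singletons in the first two formulas. There are two kinds of facets, and
\begin{align*}
\delta\varphi[a,a+1,b,b+1,c]&=-1+1+1-1+0=0,\\
\delta\varphi[a,a+1,a+2,b,b+1]&=0-1+0-(a-b-1)+(a-b)=0.
\end{align*}
So $\varphi$ is a cocycle.

Suppose that $\varphi=\delta\psi$. By averaging, we may take $\psi$ to be rotation invariant. Put $g(x)=\psi[0,1,x]$. For $3\le b\le n-3$, the equation $\delta\psi[0,1,b,b+1]=0$ says that
\[
g(b+1)-g(n-b)=g(b)-g(n+1-b).
\]
Thus $g(b)-g(n+1-b)$ is constant for $3\le b\le n-2$. It changes sign under $b\mapsto n+1-b$, so it is zero. On the other hand,
\begin{align*}
1=\varphi[4,5,0,2]&=\psi[0,2,5]-\psi[0,2,4]+g(n-2)-g(n-4),\\
1=\varphi[2,3,5,0]&=\psi[0,3,5]-\psi[0,2,5]+g(n-2)-g(3),\\
1=\varphi[0,1,3,5]&=\psi[1,3,5]-\psi[0,3,5]+g(5)-g(3).
\end{align*}
Since $\psi[1,3,5]=\psi[0,2,4]$, $g(3)=g(n-2)$ and $g(5)=g(n-4)$, these equations add up to $3=0$. This contradiction shows that $H^3(\Delta;\mathbb Q)\neq0$.
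\end{proof}

\section{Conclusion and Further Directions}\label{sec:end}

Theorem~\ref{thm:main} is a complete characterization for the sequence $\Delta_2,\dots,\Delta_k$, and Theorem~\ref{thm:cycle} finishes the case of squared cycles for $k\ge3$. For a single value of $k$ our results are not complete, in two respects.

First, for $k\ge6$ we have not proved that there are finitely many minimal \emph{nonshellable} chordal graphs. Theorem~\ref{thm:single} shows that any such graph with at least $4k^3$ vertices has a Cohen--Macaulay $k$-cut complex and is not strongly chordal. Part (2) of that theorem cannot be extended to all chordal graphs and all $k$, since the six-vertex projective plane is the $13$-cut complex of a chordal graph \cite[Section 4.1]{Cut}.

Second, we do not expect the bound $4k^3$ to be sharp. The largest minimal obstructions we know are the graphs $B_k$, with $2k-2$ vertices. This value is optimal for $k=4$ by Theorem~\ref{thm:main}, and it would be interesting to know whether it is optimal for every $k$.

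\end{document}
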